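\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ti}{\mathrm i}
\newcommand{\pfaff}{\mathop{\mathrm{pfaff}}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The pfaffian formula for the 8VSOS model]
{A short proof of Rosengren's pfaffian formula\\ for the 8VSOS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren expressed the domain wall partition function of the
eight-vertex-solid-on-solid model, at a cubic root of unity, in terms of two
elliptic pfaffians. We prove this formula by a single interpolation argument.
Apart from elementary properties of theta functions, we only need Baxter's
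classical result that the partition function is symmetric in the column
parameters.
\end{abstract}

\maketitle

\section{Introduction}

Korepin \cite{ko} showed that the domain wall partition function of the
six-vertex model is determined by its symmetry, its degree and a recursion.
Izergin \cite{iz} evaluated it by exhibiting a determinant with the same
properties. When the crossing parameter is $q=e^{2\ti\pi/3}$, this determinant
is essentially a Schur polynomial in all $2n$ spectral parameters \cite{o,st}.

For Baxter's 8VSOS (eight-vertex-solid-on-solid) model \cite{b8}, the weights
are theta functions of nome $p$ and contain a further parameter $\la$.
Rosengren \cite[Thm.~4.1]{rp} found that, for $q=e^{2\ti\pi/3}$, the partition
function $Z_n$ is a linear combination of two elliptic pfaffians $P_n^{(2)}$
and $P_n^{(4)}$. His proof, which is the only one known to us, has several
layers. A formula for $Z_n$ as a sum of $2^n$ determinants \cite{r0} is used to
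split $Z_n$ into two parts. A functional equation of Razumov and Stroganov
\cite{rs} gives a three-term relation for one of them. That part is then
recognized by an analytic characterization of the pfaffians
\cite[Prop.~3.4]{rp}, which rests on the quintuple product identity and a rank
computation. The other part is obtained from a half-period relation between
$P_n^{(2)}$ and $P_n^{(4)}$ \cite[Cor.~3.5]{rp}. At the very end, one of
Korepin's recursions fixes the normalization.

We will show that an extension of this last step proves the whole theorem, so
that all the earlier layers can be omitted. The obstacle to a direct
verification is that $Z_n$ is quasi-periodic when a spectral parameter is
multiplied by $p$, whereas for the pfaffian side this amounts to the
non-trivial half-period relation. We avoid it by using only multiplication by
$p^2$, under which the pfaffian side is quasi-periodic term by term. This
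doubles the order of the theta functions, from $3n-1$ to $6n-2$, but there are
exactly enough interpolation points. At $4n-2$ points both sides visibly
vanish, and Korepin's two recursions supply $n$ points each.

The method itself is that of Izergin and Korepin. It was applied to pfaffians
by Kuperberg \cite{ku}, to the 8VSOS model in \cite{prs,r0} (the latter paper
uses both recursions), and to elliptic pfaffians for a free-fermion model by
Motegi \cite{mo}. The initial case of our induction and the case $\ep=\om$ of
the recursion \eqref{rec} correspond to the normalization step in \cite{rp}.
What we add is the observation that, with nome $p^2$, such data determine both
terms of the formula at once.

After recalling theta functions in \S\ref{ps}, we collect in \S\ref{pfs} those
properties of the pfaffians that can be read off from their definition. In
\S\ref{dws} we do the same for $Z_n$, and then prove the formula, see
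Theorem~\ref{main}. The only result on the model that we quote without proof is
Baxter's symmetry, Proposition~\ref{sym}, on which the original proof also
depends.

\section{Preliminaries}\label{ps}

\subsection{Notation}
We fix $p$ with $0<|p|<1$ and put $\om=e^{2\ti\pi/3}$. The letter $\ep$ stands
for either of $\om$ and $\om^2$. Our variables are non-zero complex numbers
related by
$$(x_1^2,\dots,x_{2n}^2)=(y_1,\dots,y_{2n})=(u_1,\dots,u_n,v_1,\dots,v_n),$$
and we abbreviate
$$X=x_1\dotsm x_{2n},\qquad U=u_1\dotsm u_n,\qquad V=v_1\dotsm v_n,\qquad
Y=y_2\dotsm y_{2n}.$$
Thus, $X^2=UV=u_1Y$. We also write $\hat u=(u_2,\dots,u_n)$,
$\hat v=(v_2,\dots,v_n)$, $\hat U=U/u_1$ and $\hat V=V/v_1$. The symbol
$\prod_w$ denotes a product over the $2n-2$ entries $w$ of $(\hat u,\hat v)$.

\subsection{Theta functions}
For $0<|r|<1$, let
$$\theta(x;r)=\prod_{j=0}^\infty(1-r^jx)(1-r^{j+1}/x).$$
This function is analytic for $x\neq0$. Its zeroes are simple and form the set
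$r^{\mathbb Z}$. We write $\theta(x,y;r)=\theta(x;r)\theta(y;r)$ and so on, and
\emph{we omit the nome when it equals $p$}. The definition gives
\begin{equation}\label{qp}
\theta(rx;r)=\theta(1/x;r)=-x^{-1}\theta(x;r),
\end{equation}
\begin{equation}\label{dup}
\begin{gathered}
\theta(x,rx;r^2)=\theta(x;r),\qquad \theta(x,-x;r)=\theta(x^2;r^2),\\
\theta(x,\ep x,\ep^2x;r)=\theta(x^3;r^3).
\end{gathered}
\end{equation}
With $\alpha=\theta(-p^2;p^6)$ and $\beta=\theta(-p;p^6)$, one has the special
values
\begin{equation}\label{sv}
\theta(-\ep;p^2)=-\ep^2/\alpha,\qquad \theta(-p\ep;p^2)=1/\beta.
\end{equation}
Indeed, apart from a factor $1+\ep=-\ep^2$ in the first case, the left-hand
sides are the products of $(1+\ep p^k)(1+\ep^2p^k)=(1+p^{3k})/(1+p^k)$ over the
even and the odd $k>0$, respectively. The numerators cancel the denominators
with $3\mid k$.

We say that an analytic function $f$ on $\mathbb C\setminus\{0\}$ has
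\emph{$r$-type} $(m,c)$ if
$$f(rx)=c(-x)^{-m}f(x).$$
In a product, the numbers $m$ add and the numbers $c$ multiply. The functions
$\theta(x/c;r)$, $\theta(c/x;r)$ and $x^k$ have $r$-types $(1,c)$, $(1,c/r)$
and $(0,r^k)$. A function of $p$-type $(m,c)$ has $p^2$-type $(2m,p^{-m}c^2)$.
We will use the following classical fact.

\begin{lemma}\label{il}
Let $f$ have $r$-type $(m,c)$ and vanish at points $\xi_1,\dots,\xi_m$, which
are distinct modulo $r^{\mathbb Z}$. If
$\gamma=c/(\xi_1\dotsm\xi_m)\notin r^{\mathbb Z}$, then $f=0$.
\end{lemma}

\begin{proof}
The quotient $g(x)=f(x)/\prod_j\theta(x/\xi_j;r)$ is analytic for $x\neq0$ and
satisfies $g(rx)=\gamma g(x)$. Its Laurent coefficients therefore satisfy
$(r^k-\gamma)g_k=0$.
\end{proof}

\section{Elliptic pfaffians}\label{pfs}

\subsection{The pfaffians $P_n^{(2)}$ and $P_n^{(4)}$}
Let $\psi(y)=\theta(p^3y^3;p^6)$. The two functions from \cite{rp} that concern
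us are
\begin{align*}
P_n^{(2)}&=\prod_{1\leq i<j\leq 2n}\psi(y_i/y_j)\,\pfaff_{1\leq i,j\leq 2n}
\left(\frac{x_j\,\theta(y_i/y_j,py_i/y_j,-py_i/y_j;p^2)}
{x_i\,\psi(y_i/y_j)}\right),\\
P_n^{(4)}&=\prod_{1\leq i<j\leq 2n}\psi(y_i/y_j)\,\pfaff_{1\leq i,j\leq 2n}
\left(\frac{x_j^2\,\theta(y_i/y_j,py_i/y_j,-y_i/y_j;p^2)}
{x_i^2\,\psi(y_i/y_j)}\right),
\end{align*}
both equal to $1$ when $n=0$. It is convenient to work with
$$A_n=XP_n^{(2)},\qquad B_n=X^2P_n^{(4)},$$
which arise by multiplying the $i$-th row and column by $x_i$ and $x_i^2$,
respectively, for each $i$. Expanding the pfaffians over pairings $M$ of
$\{1,\dots,2n\}$, both functions take the form
\begin{equation}\label{pe}
\sum_M\sgn(M)\prod_{\substack{i<j\\ \{i,j\}\in M}}\phi(y_i,y_j)
\prod_{\substack{i<j\\ \{i,j\}\notin M}}\psi(y_i/y_j),
\end{equation}
where
$$\phi(y,w)=\begin{cases}
w\,\theta(y/w)\,\theta(-py/w;p^2)&\text{for }A_n,\\
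w^2\,\theta(y/w)\,\theta(-y/w;p^2)&\text{for }B_n.\end{cases}$$
By \eqref{qp}, $\phi(w,y)=-\phi(y,w)$ and $\psi(1/y)=\psi(y)$. Hence, $A_n$ and
$B_n$ are anti-symmetric analytic functions of $y_1,\dots,y_{2n}$.

\subsection{Elementary properties}
All that we need to know about the pfaffians is visible in \eqref{pe}.

\begin{lemma}\label{pl}
Let $n\geq1$. As functions of $u_1$, $A_n$ and $B_n$ have the $p^2$-types
$$(6n-3,-p^{4-6n}Y^3),\qquad(6n-3,-p^{5-6n}Y^3),$$
respectively, and vanish at $y_j$ and $py_j$ for $2\leq j\leq 2n$. If
$u_1=p\ep v_1$, then
\begin{equation}\label{pr}
\alpha A_n(u,v)=-\ep\,CA_{n-1}(\hat u,\hat v),\qquad
\beta B_n(u,v)=v_1CB_{n-1}(\hat u,\hat v),
\end{equation}
where
\begin{equation}\label{c}
C=(-1)^{n-1}v_1\theta(p\ep)\prod_w\theta(w^3/v_1^3;p^3).
\end{equation}
\end{lemma}

\begin{proof}
In each term of \eqref{pe}, the variable $u_1=y_1$ occurs in one factor $\phi$
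and $2n-2$ factors $\psi$. By \eqref{dup}, $\psi(u_1/y_j)$ has $p^2$-type
$(3,y_j^3/p^3)$, whereas $\phi(u_1,y_j)$ has $p^2$-type $(3,-y_j^3/p^2)$ for
$A_n$ and $(3,-y_j^3/p)$ for $B_n$. This gives the stated types. The zero at
$u_1=y_j$ is due to anti-symmetry. At $u_1=py_j$, both $\phi(u_1,y_j)$ and
$\psi(u_1/y_j)$ vanish, and every term contains one of them.

If $u_1=p\ep v_1$, then $\psi(u_1/v_1)=0$, so only pairings containing
$\{1,n+1\}$ survive. Thus, \eqref{pe} reduces to the corresponding sum for
$(\hat u,\hat v)$ times
$$(-1)^{n-1}\phi(u_1,v_1)\prod_w\psi(u_1/w)\psi(v_1/w).$$
Here,
$$\psi(u_1/w)\psi(v_1/w)=\theta(p^6v_1^3/w^3,p^3v_1^3/w^3;p^6)
=\theta(w^3/v_1^3;p^3).$$
Since $\theta(-p^2\ep;p^2)=\theta(-\ep^2;p^2)$, it follows from \eqref{sv} that
$\phi(u_1,v_1)$ equals $-\ep v_1\theta(p\ep)/\alpha$ for $A_n$ and
$v_1^2\theta(p\ep)/\beta$ for $B_n$.
\end{proof}

\section{The domain wall partition function}\label{dws}

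\subsection{The 8VSOS model}
Our normalization is that of \cite{rp}. A state is an integer matrix
$(h_{ij})_{i,j=0}^n$, whose horizontally and vertically adjacent entries differ
by $\pm1$, with boundary values $h_{0j}=h_{j0}=j$ and $h_{nj}=h_{jn}=n-j$. For
$1\leq i,j\leq n$, the block
$\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ of adjacent entries
whose lower right corner is at $(i,j)$ gets the weight
$R^{b-a,d-b}_{d-c,c-a}(\la q^a,u_i/v_j)$, where
\begin{gather*}
R^{++}_{++}(\la,z)=R^{--}_{--}(\la,z)=\frac{\theta(qz)}{\theta(q)},\\
R^{+-}_{+-}(\la,z)=\frac{\theta(z,q\la)}{\theta(q,\la)},\qquad
R^{-+}_{-+}(\la,z)=q\,\frac{\theta(z,\la/q)}{\theta(q,\la)},\\
R^{-+}_{+-}(\la,z)=\frac{\theta(\la z)}{\theta(\la)},\qquad
R^{+-}_{-+}(\la,z)=z\,\frac{\theta(\la/z)}{\theta(\la)}.
\end{gather*}
Multiplying the weights of the $n^2$ blocks and summing over all states gives
the partition function $Z_n(u;v;\la)$. In particular, $Z_0=1$.

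The following standard consequence of the star-triangle relation goes back to
\cite[\S9.6]{bb} and is stated in \cite[Prop.~3.1]{r0}. (The weights of
\cite{r0} are those above times $z^{-1/2}$, which does not affect the
symmetry.)

\begin{proposition}[Baxter]\label{sym}
The function $Z_n(u;v;\la)$ is symmetric in $v_1,\dots,v_n$.
\end{proposition}

Next come Korepin's recursions, which for this model are found in
\cite[Lemmas~3.2 and~3.3]{r0}. We include the short argument.

\begin{lemma}\label{kl}
Let $n\geq1$. As a function of $u_1$, $Z_n$ has $p$-type $(n,\la V)$. Moreover,
\begin{align}
\label{ka}Z_n\big|_{qu_1=v_1}
&=\frac{q^{n-2}\theta(\la q^n)}{\theta(\la q^{n-1})}
\prod_{j=2}^n\frac{\theta(u_1/v_j,u_j/v_1)}{\theta(q)^2}\,
Z_{n-1}(\hat u;\hat v;\la),\\
\label{kb}Z_n\big|_{u_1=v_1}
&=\prod_{j=2}^n\frac{\theta(qu_1/v_j,qu_j/v_1)}{\theta(q)^2}\,
Z_{n-1}(\hat u;\hat v;q\la).
\end{align}
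\end{lemma}

\begin{proof}
Row $1$ of a state leads from $1$ to $n-1$ in $n$ steps, so exactly one step,
say the $k$-th, goes down. The block $(1,j)$ then has weight $R^{++}_{++}$,
$R^{+-}_{-+}$ or $R^{+-}_{+-}$ according as $j<k$, $j=k$ or $j>k$. Up to a
factor independent of $u_1$, the weight of the state is therefore
\begin{equation}\label{row}
\theta\left(\frac{u_1}{\la q^{k-1}v_k}\right)
\prod_{j<k}\theta(qu_1/v_j)\prod_{j>k}\theta(u_1/v_j),
\end{equation}
which has $p$-type $(n,\la V)$.

If $qu_1=v_1$, then \eqref{row} vanishes unless $k=1$, which forces column $1$
to be $1,0,1,\dots,n-1$. Deleting row $0$ and column $0$ leaves an arbitrary
state for $Z_{n-1}$. The lost blocks contribute
$$R^{+-}_{-+}(\la,1/q)\prod_{j=2}^n
R^{+-}_{+-}(\la q^{j-1},u_1/v_j)\,R^{-+}_{-+}(\la q^{j-1},u_j/v_1),$$
which telescopes to the factor in \eqref{ka}.

If $u_1=v_n$, then \eqref{row} vanishes unless $k=n$, which forces column $n-1$
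to be $n-1,n,n-1,\dots,1$. Deleting row $0$ and column $n$ leaves an arbitrary
state for $Z_{n-1}$, with all entries raised by $1$. The block $(1,n)$ has
weight $1$, and the other lost blocks have weight $R^{++}_{++}$ or
$R^{--}_{--}$. After permuting the $v_j$ by means of Proposition~\ref{sym},
this is \eqref{kb}.
\end{proof}

\subsection{The pfaffian formula}
From now on, $q=\om$. Let
$$\Delta(u,v)=\prod_{1\leq i<j\leq 2n}y_i\,\theta(y_j/y_i),$$
which is anti-symmetric by \eqref{qp}. We can now prove \cite[Thm.~4.1]{rp}.

\begin{theorem}[Rosengren]\label{main}
For $q=\om$ and $n\geq0$,
\begin{multline}\label{mi}
p^{\binom n2}\theta(p;p^2)\,\theta(\om)^{n(n-1)}
\theta(\la\om^{n+1},\la\om^{n+2})\,\Delta(u,v)\,Z_n(\om u;v;\la)\\
=(-1)^n\om^{2n}\la^{n+1}X^{2n-1}\theta(-p^2;p^6)^{n-1}
\theta(-p^{n+1}\om^n\la^2V/U;p^2)\,P_n^{(2)}\\
+\la^nUX^{2n-2}\theta(-p;p^6)^{n-1}\theta(-p^n\om^n\la^2V/U;p^2)\,P_n^{(4)}.
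\end{multline}
\end{theorem}

\begin{proof}
Put $t=(p\om)^n\la^2V/U$ and
$$W_n=\theta(\om)^{n(n-1)}\theta(\la\om^{n+1},\la\om^{n+2})\,
Z_n(\om u;v;\la).$$
The two sides of \eqref{mi} are then
\begin{align}
\nonumber F_n&=p^{\binom n2}\theta(p;p^2)\,\Delta(u,v)\,W_n,\\
\label{g}G_n&=\la^n(UV)^{n-1}
\Big((-\om^2)^n\la\,\alpha^{n-1}\theta(-pt;p^2)A_n
+\beta^{n-1}\theta(-t;p^2)\frac{B_n}{V}\Big).
\end{align}
We prove that $F_n=G_n$ by induction on $n$.

\smallskip
\emph{The initial case.} As functions of $\la$, both
$$F_0=\theta(p;p^2)\,\theta(\la\om,\la\om^2),\qquad
G_0=\frac{\la\,\theta(-p\la^2;p^2)}{\alpha}+\frac{\theta(-\la^2;p^2)}{\beta}$$
have $p$-type $(2,1)$. By \eqref{sv}, both vanish at $\la=\om$. At $\la=\ti$
both equal $\ti\theta(p;p^2)/\alpha$, since
$$\theta(\ti\om,\ti\om^2)=-\ti\om^2\theta(\ti\om,-\ti\om)
=-\ti\om^2\theta(-\om^2;p^2)=\ti/\alpha.$$
As $\ti\om\notin p^{\mathbb Z}$, Lemma~\ref{il} gives $F_0=G_0$. Now let
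$n\geq1$.

\smallskip
\emph{Quasi-periodicity.} As a function of $u_1$, $\Delta$ has $p$-type
$(2n-1,Y)$. By Lemma~\ref{kl}, $F_n$ then has $p$-type $(3n-1,\om^{-n}\la VY)$,
and hence $p^2$-type
\begin{equation}\label{ty}
(6n-2,\ p^{1-3n}\om^n\la^2V^2Y^2).
\end{equation}
With $s=\om^n\la^2V^2/Y$ we have $t=p^ns/u_1$, so the factors $(UV)^{n-1}$,
$\theta(-pt;p^2)$ and $\theta(-t;p^2)$ have $p^2$-types $(0,p^{2n-2})$,
$(1,-p^{n-1}s)$ and $(1,-p^{n-2}s)$. By Lemma~\ref{pl}, each of the two terms
of $G_n$ also has $p^2$-type \eqref{ty}.

\smallskip
\emph{The recursion.} Let $\hat\la=\ep\la/\om$, and let $C$ be as in \eqref{c}.
We claim that both $H=F$ and $H=G$ satisfy
\begin{equation}\label{rec}
H_n(u;v;\la)\big|_{u_1=p\ep v_1}
=\la(p\om v_1^2)^{n-1}\hat U\hat V\,C\,H_{n-1}(\hat u;\hat v;\hat\la).
\end{equation}

We start with $G$. When $u_1=p\ep v_1$, we have
$$t=(p\om)^{n-1}\hat\la^2\hat V/\hat U,\qquad
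-\ep(-\om^2)^n\la=(-\om^2)^{n-1}\hat\la.$$
Hence, by \eqref{pr}, the large bracket in \eqref{g} is $C$ times the
corresponding bracket in $G_{n-1}(\hat u;\hat v;\hat\la)$. The quotient of the
prefactors is
$$\frac{\la^n(UV)^{n-1}}{\hat\la^{n-1}(\hat U\hat V)^{n-2}}
=\la(p\om v_1^2)^{n-1}\hat U\hat V,$$
as required.

As for $F$, we replace $u$ by $\om u$ in \eqref{ka} if $\ep=\om$, and in
\eqref{kb} if $\ep=\om^2$. In either case, the theta factors containing $\la$
combine to $\theta(\hat\la\om^n,\hat\la\om^{n+1})$, and we get
$$W_n\big|_{u_1=\ep v_1}=(\om\ep)^{2n-1}
\prod_{j=2}^n\theta\left(\frac{v_1}{\ep v_j},\frac{\ep u_j}{v_1}\right)
W_{n-1}(\hat u;\hat v;\hat\la).$$
By Lemma~\ref{kl}, moving $u_1$ from $\ep v_1$ to $p\ep v_1$ gives a factor
$\la V(-\om\ep v_1)^{-n}$. By \eqref{qp}, inverting the arguments
$v_1/(\ep v_j)$ gives a factor $(-v_1/\ep)^{n-1}/\hat V$. Thus,
\begin{equation}\label{wr}
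W_n\big|_{u_1=p\ep v_1}=-\la\om^{n-1}\prod_w\theta(\ep w/v_1)\,
W_{n-1}(\hat u;\hat v;\hat\la).
\end{equation}
At the same point, $u_1\theta(v_1/u_1)=-v_1\theta(p\ep)$ and
$u_1\theta(w/u_1)=-w\,\theta(\ep^2w/v_1)$. Moving $v_1$ to the second position
in $\Delta$, at the cost of a sign $(-1)^{n-1}$, we find that
\begin{equation}\label{dr}
\Delta(u,v)\big|_{u_1=p\ep v_1}=(-1)^nv_1^{2n-1}\theta(p\ep)\,\hat U\hat V
\prod_w\theta(w/v_1,\ep^2w/v_1)\,\Delta(\hat u,\hat v).
\end{equation}
In the product of \eqref{wr} and \eqref{dr}, the three theta functions
containing $w$ combine to $\theta(w^3/v_1^3;p^3)$. Since
$\binom n2-\binom{n-1}2=n-1$, this proves \eqref{rec} for $F$.

\smallskip
\emph{Interpolation.} Both sides of \eqref{mi} are meromorphic, so we may take
$\la$ and $y_2,\dots,y_{2n}$ generic. Consider $F_n-G_n$ as a function of
$u_1$. By \eqref{rec} and the induction hypothesis, it vanishes at $p\om v_1$
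and $p\om^2v_1$. By Proposition~\ref{sym}, it is anti-symmetric in
$v_1,\dots,v_n$, so the same holds with any $v_k$ in place of $v_1$. At $y_j$
and $py_j$, $F_n$ vanishes because $\Delta$ does, and $G_n$ vanishes by
Lemma~\ref{pl}. We have found the $6n-2$ zeroes
$$y_j,\ py_j\quad(2\leq j\leq 2n),\qquad
p\om v_k,\ p\om^2v_k\quad(1\leq k\leq n).$$
They are distinct modulo $p^{2\mathbb Z}$ and have product $p^{4n-1}V^2Y^2$. In
view of \eqref{ty}, Lemma~\ref{il} applies with $r=p^2$ and
$\gamma=p^{2-7n}\om^n\la^2\notin p^{2\mathbb Z}$. Hence, $F_n=G_n$.
\end{proof}

We end by noting that the half-period relation, which is an ingredient in the
original proof, now comes out as a consequence. Since $G_n=F_n$, the function
$G_n$ has $p$-type $(3n-1,\om^{-n}\la VY)$ in $u_1$. Dividing this functional
equation by $\la^n$ and extracting the part that is odd in $\la$ gives
$$A_n(py_1,y_2,\dots,y_{2n})
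=-\left(\frac{\beta}{p\alpha}\right)^{n-1}\frac{y_2\dotsm y_{2n}}{y_1^{3n-1}}\,
B_n(y_1,\dots,y_{2n}),$$
in agreement with the case $\sigma=2$ of \cite[Cor.~3.5]{rp}.

\end{document}
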